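\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,euscript,tikz-cd}
\usepackage[inner=1in,outer=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Span}{\on{Span}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Tw}{\on{Tw}}
\newcommand{\Sec}{\on{Sec}}
\newcommand{\Cut}{\on{Cut}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Mfd}{\mathrm{Mfd}}
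\newcommand{\A}{\EuScript{A}}
\newcommand{\B}{\EuScript{B}}
\newcommand{\C}{\EuScript{C}}
\newcommand{\D}{\EuScript{D}}
\newcommand{\J}{\EuScript{J}}
\newcommand{\Sp}{\EuScript{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title{Frobenius algebras, commutative algebras and field theories in $\infty$-categories of spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Contreras, Mehta and Stern identified Frobenius and commutative pseudomonoids in spans of sets with $2$-Segal paracyclic sets and $2$-Segal $\Gamma$-sets. We extend both classifications, and the cosymmetric classification of Marx and Mehta, to spans in any $\infty$-category $\C$ with finite limits. We then turn to the field theories which motivated them. In every dimension other than two, and for every tangential structure, each non-extended topological field theory valued in $\Span(\C)$ is a sigma model, determined by its value on the disc. In dimension two this can fail, and for oriented theories in spans of spaces we find the exact condition under which it holds.
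\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A classical field on a bordism can be restricted to the incoming and outgoing boundaries, so a classical field theory sends bordisms to spans. This paper classifies such theories, together with the algebraic structures that appear in them, when all coherence data are retained.

\subsection*{Algebras in spans and 2-Segal objects}

The $2$-Segal objects of \cite{DK,GKT} give associative algebras in spans, and Stern \cite{Stern} showed that every algebra arises in this way. He also identified Calabi--Yau algebras with $2$-Segal cyclic objects. G\"odicke \cite{Godicke} extended the first result to morphisms, and a construction of lax $E_n$-algebras in spans is announced in \cite{GHS}.

For spans of \emph{sets}, Contreras, Mehta and Stern \cite{CMS} proved that Frobenius structures correspond to paracyclic structures, and commutative structures to $\Gamma$-structures. Marx and Mehta \cite{MM} showed that the two together amount to a cosymmetric structure. These proofs check finitely many families of relations. That method is unavailable in an $\infty$-category, and the higher-categorical statements are left to future work in \cite{CMS}.

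\subsection*{Topological field theories}

The stated purpose of \cite{CMS} is to prepare for span-valued field theories on the bordism $2$-category, which remembers mapping class groups, and on the bordism $\infty$-category. Its authors point out that no classification of these is known. In \cite{MM}, a commutative Frobenius pseudomonoid is taken as a stand-in for such a theory. For general targets, Steinebrunner \cite{Steinebrunner} approaches the two-dimensional problem one genus at a time.

There is one standard source of examples. Given a tangential structure $\theta\colon B\to BO(d)$ and a functor $X\colon B\to\C$, the \emph{sigma model} with target $X$ assigns to a $\theta$-manifold $W$ the object of sections of $X$ over $W$. Sigma models are fully extended, and the cobordism hypothesis predicts that they are the only fully extended theories in iterated spans \cite{LurieTFT,Haugseng,CHS}. A non-extended theory can be cut only along \emph{closed} hypersurfaces, so one might expect many more of those.

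\subsection*{Main results}

Let $\C$ be an $\infty$-category with finite limits. Write $\Lambda_\infty$ for the paracyclic category, $\Phi_*$ for finite pointed sets, and $\Phi$ for nonempty finite sets.

\begin{thm*}[Theorems \ref{thm:para}, \ref{thm:gamma} and \ref{thm:cosym}]
The spaces of Frobenius algebras, of commutative algebras, and of commutative Frobenius algebras in $\Span(\C)$ are equivalent, respectively, to the spaces of $2$-Segal functors
\[\Lambda_\infty^\op\to\C,\qquad \Phi_*\to\C,\qquad \Phi\to\C .\]
\end{thm*}

Taking $\C=\Set$ recovers the main theorems of \cite{CMS} and the correspondence in \cite{MM}.

For the second result, call an object $X$ with an $SO(2)$-action \emph{spherical} if the loop $\kappa\in\pi_1(\Map(X,X),\id)$ given by a full rotation satisfies $\kappa^2=1$. If $X$ is a space, call a point $x$ spherical if the orbit $\kappa_x\in\pi_1(X,x)$ satisfies $\kappa_x^2=1$.

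\begin{thm*}[Theorem \ref{thm:tft}]
Consider evaluation on the disc,
\[\Map^\otimes(\Bord_d^\theta,\Span(\C))\longrightarrow\Fun(B,\C)^\simeq .\]
\begin{enumerate}
\item If $d\ne2$, this map is an equivalence. Thus every field theory is a sigma model.
\item For oriented surfaces, it is an equivalence over the spherical objects.
\item For oriented surfaces and spans of spaces, its fiber over $X$ is contractible if and only if every point of $X$ is spherical.
\end{enumerate}
\end{thm*}

Every object of an ordinary category is spherical, so this settles the classification problem for the target used in \cite{CMS}. The answer is very rigid: a commutative Frobenius pseudomonoid in spans of sets comes from a functor on the bordism $2$-category only if its simplicial set is constant (Corollary \ref{cor:sets}).

The proof does not use the cobordism hypothesis. Its conclusion resembles the characterization of factorization homology by Ayala and Francis \cite{AF}, who assume gluing along all collared hypersurfaces. The plan of reducing along a circle and then treating handles, and the role of tangential structures on the $2$-sphere, were suggested by Schommer-Pries's work on invertibility of once-extended theories \cite{SP}.

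\subsection*{Future directions}

All our classifications are of spaces of objects, and we do not discuss non-invertible morphisms. Two-dimensional theories with a non-spherical disc are described by Proposition \ref{prop:mfd}, and we construct some that are not sigma models, but we do not have a list of them.

\subsection*{Structure of the paper}

Section \ref{sec:span} collects the results we quote. Sections \ref{sec:para} and \ref{sec:gamma} classify Frobenius and commutative algebras. Section \ref{sec:glue} translates field theories into functors on manifolds and embeddings, and Section \ref{sec:sigma} classifies those functors. The last two sections can be read independently of Sections \ref{sec:para} and \ref{sec:gamma}.

\section{The \texorpdfstring{$\infty$}{infinity}-category of spans}\label{sec:span}

This section fixes notation and states three known results. Throughout, $\C$ is an $\infty$-category with finite limits and $\Sp$ is the $\infty$-category of spaces.

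The $\infty$-category $\Span(\C)$ has the same objects as $\C$, and $\Map(X,Y)=(\C_{/X\times Y})^\simeq$. It is symmetric monoidal under the product of $\C$. Every object is self-dual, and dualizing a span exchanges its legs. We call the middle object of a span its \emph{apex}. A span is \emph{forward} if its left leg is invertible, and \emph{backward} if its right leg is.

\subsection{Twisted arrows and localizations}

The objects of $\Tw(\A)$ are the morphisms of $\A$, and a map $f\to f'$ is a factorization $f\simeq hf'k$. A functor $\Tw(\A)\to\C$ is \emph{cartesian} if, for all $x\xrightarrow{f}y\xrightarrow{g}z$, it sends the following square to a pullback:
\begin{equation}\label{eq:tw}
\begin{tikzcd}
gf\ar[r]\ar[d]&g\ar[d]\\ f\ar[r]&\id_y.
\end{tikzcd}
\end{equation}

\begin{prop}[{\cite[Theorem A]{HHLN}}]\label{prop:tw}
Taking apices identifies $\Map(\A,\Span(\C))$, naturally in $\A$, with the space of cartesian functors $\Tw(\A)\to\C$. If $\A$ is symmetric monoidal, it identifies $\Map^\otimes(\A,\Span(\C))$ with the space of cartesian symmetric monoidal functors $\Tw(\A)\to\C^\times$.
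\end{prop}

The cited theorem is an adjunction between $\Tw$ and $\Span$. Its pullback conditions reduce to \eqref{eq:tw} by pasting. Both adjoints preserve finite products, so the adjunction passes to commutative monoids, which gives the second sentence.

\begin{lem}[{\cite[Key Lemma, \S1.3]{Hinich}}]\label{lem:hinich}
Let $q\colon\D\to\D'$ be a functor of ordinary categories. Suppose that, for every chain $[r]\to\D'$, the category of its lifts to $\D$ is weakly contractible. Then $q$ is an $\infty$-categorical localization at the morphisms that it inverts.
\end{lem}

Here the category of lifts is the essential fiber of $\Fun([r],\D)\to\Fun([r],\D')$.

\subsection{2-Segal objects and Frobenius algebras}

A simplicial object $X$ is \emph{$2$-Segal} if the maps
\begin{equation}\label{eq:segal}
X_n\to X_{0,\dots,i,j,\dots,n}\times_{X_{i,j}}X_{i,\dots,j}
\end{equation}
are equivalences for $0\le i<j\le n$. The degenerate case $i=j$, called unitality, then follows \cite{FGKW}. A functor on $\Lambda_\infty^\op$, $\Phi_*$ or $\Phi$ is $2$-Segal if its underlying simplicial object is. In the last two cases this is formed using $\Cut\colon\Delta^\op\to\Phi_*$, which sends $[n]$ to $\{1,\dots,n\}_+$, and the forgetful functor $\Phi_*\to\Phi$.

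\begin{thm}[{\cite[Theorem 2.25]{Stern}}]\label{thm:stern}
The space of associative algebras in $\Span(\C)$ is equivalent to the space of $2$-Segal objects in $\C$. The multiplication associated to $X$ is the span $X_1\times X_1\xleftarrow{(d_2,d_0)}X_2\xrightarrow{d_1}X_1$.
\end{thm}

The case of finitely complete $\C$ follows from that of complete $\C$ by the Yoneda embedding.

A \emph{Frobenius structure} on an algebra $(X_1,\mu)$ is a morphism $\varepsilon\colon X_1\to\one$ such that $\varepsilon\mu$ is a duality pairing. In $\Span(\C)$, a morphism $\varepsilon$ is an object $T\to X_1$. The mate of $\varepsilon\mu$ is the span
\begin{equation}\label{eq:mate}
X_1\xleftarrow{\ d_2\ }T\times_{X_1}X_2\xrightarrow{\ d_0\ }X_1 ,
\end{equation}
with the pullback taken along $d_1$. So $T$ is a Frobenius structure exactly when both legs of \eqref{eq:mate} are equivalences.

\section{Paracyclic objects and Frobenius algebras in \texorpdfstring{$\Span(\C)$}{Span(C)}}\label{sec:para}

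We first present $\Lambda_\infty$ as a localization. This replaces the generators and relations used in \cite{CMS}, and reduces the following theorem to a statement about pullbacks.

\begin{thm}\label{thm:para}
The equivalence of Theorem \ref{thm:stern} lifts to an equivalence between the space of Frobenius algebras in $\Span(\C)$ and the space of $2$-Segal paracyclic objects in $\C$.
\end{thm}

\subsection{The paracyclic category as a localization}

A morphism $[m]\to[n]$ in $\Lambda_\infty$ is a monotone map $f\colon\Z\to\Z$ with $f(i+m+1)=f(i)+n+1$. A \emph{cell} is a subset of $\mathbb R$ of the form $\{j\}$ or $[j,j+1]$, with $j\in\Z$. For a cell $z$, write $f(z)$ for the interval $[f(\min z),f(\max z)]$. Let $\D$ be the category of pairs $([n],z)$, in which a morphism $([m],z)\to([n],z')$ is a paracyclic map $f$ with $z'\subseteq f(z)$.

\begin{lem}\label{lem:paraloc}
The projection $\D\to\Lambda_\infty$ is a localization.
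\end{lem}

\begin{proof}
The lifts of a chain $(f_1,\dots,f_r)$ form, up to reversing the order, the poset of tuples of cells $(z_0,\dots,z_r)$ with $z_i\subseteq f_i(z_{i-1})$, ordered by inclusion. Forgetting $z_r$ is a cocartesian fibration. Its fibers are face posets of nonempty intervals, so it is a weak equivalence. For $r=0$ we have the face poset of $\mathbb R$. Now apply Lemma \ref{lem:hinich}.
\end{proof}

Every object of $\D$ is isomorphic to one of
\[[n]^e=([n],[-1,0])\quad(n\ge0),\qquad [n]^v=([n-1],\{0\})\quad(n\ge1).\]
Restricting $f$ to $\{0,\dots,m\}$ identifies both $\D([m]^e,[n]^e)$ and $\D([m]^e,[n]^v)$ with $\Delta([m],[n])$. It identifies $\D([m]^v,[n]^v)$ with the endpoint-preserving maps $[m]\to[n]$. There are no maps $[m]^v\to[n]^e$. The non-invertible maps that become invertible in $\Lambda_\infty$ are the two outer cofaces $[n-1]^e\to[n]^v$.

A functor $\D^\op\to\C$ is therefore a simplicial object $X$, together with objects $T_n\to X_n$ for $n\ge1$ that are functorial in endpoint-preserving maps. By Lemma \ref{lem:paraloc}, paracyclic objects are the pairs $(X,T_\bullet)$ satisfying:
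\begin{itemize}
\item[(P)] for all $n\ge1$, the two maps $T_n\to X_n\xrightarrow{d_0,\,d_n}X_{n-1}$ are equivalences.
\end{itemize}

\subsection{Frobenius structures}

The retract argument in the next proof is the one used for unitality in \cite{FGKW}, and for extra degeneracies in \cite{CMS,MM}.

\begin{lem}\label{lem:PF}
If $X$ is $2$-Segal, then \textup{(P)} is equivalent to:
\begin{itemize}
\item[\textup{(F)}] the maps $T_n\to T_1\times_{X_{0,n}}X_n$ are equivalences, and so are $d_0,d_2\colon T_2\to X_1$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (F). For $n\ge2$ the $2$-Segal condition gives $T_n\simeq T_2\times_{X_{1,n}}X_{1,\dots,n}$. So $d_0\colon T_n\to X_{n-1}$ is a base change of $d_0\colon T_2\to X_1$. The map $d_0\colon T_1\to X_0$ is a retract of $d_0\colon T_2\to X_1$, using $s_1,d_1$ on sources and $s_0,d_0$ on targets. The last face maps are treated symmetrically, and (P) follows.

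Assume (P). For $n\ge2$, consider the following diagram, whose first two vertical maps restrict to the vertices $0,1,n$:
\[
\begin{tikzcd}
T_n\ar[r]\ar[d]&X_n\ar[r,"d_0"]\ar[d]&X_{n-1}\ar[d]\\
T_2\ar[r]&X_2\ar[r,"d_0"]&X_1 .
\end{tikzcd}
\]
The right square is a pullback and the rows compose to equivalences. Hence the left square is a pullback.

It remains to treat the square induced in the same way by $(0,2)\colon[1]\to[2]$. Among endpoint-preserving maps, this arrow is a retract of $(0,1,3)\colon[2]\to[3]$. The inclusions are $(0,2)$ and $(0,2,3)$, and the retractions are $(0,0,1)$ and $(0,0,1,2)$. So this square is a retract of the left square for $n=3$, and is a pullback. Pasting gives (F).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:para}]
Let $\D_1\subset\D$ be the full subcategory on the objects $[n]^e$ and $[1]^v$. It is obtained from $\Delta$ by freely adjoining an arrow $[1]^e\to[1]^v$. So a functor $\D_1^\op\to\C$ is a simplicial object $X$ with an object $T_1\to X_1$. Its right Kan extension to $\D^\op$ has $T_n=T_1\times_{X_{0,n}}X_n$. Restriction to $\D_1$ therefore identifies the pairs satisfying (F) with the pairs $(X,T_1)$ for which both legs of \eqref{eq:mate} are equivalences. Lemma \ref{lem:PF} and Theorem \ref{thm:stern} finish the proof.
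\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-objects and commutative algebras in \texorpdfstring{$\Span(\C)$}{Span(C)}}\label{sec:gamma}

Here we follow the strategy of \cite{Stern} and localize a category of twisted arrows. The appearance of $\Phi_*$ is consistent with the twisted arrow categories of operads studied in \cite{Burkin}.

\begin{thm}\label{thm:gamma}
The space of commutative algebras in $\Span(\C)$ is equivalent to the space of $2$-Segal functors $\Phi_*\to\C$.
\end{thm}

\subsection{Finite pointed sets as a localization}

For a map of finite sets $f\colon S\to T$, write $S_t=f^{-1}(t)$. Define a category $\J$ whose objects are pairs $(f\colon S\to T,\ t\in T)$. A morphism $(f,t)\to(f',t')$ consists of a function $k\colon S\to S'$ and a partial function $h\colon T'\rightharpoonup T$ such that $hf'k=f$ and $h(t')=t$. It is \emph{inert} if $h$ is a bijection from its domain onto $T$, and $k$ is a bijection onto the preimage of that domain.

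Let $q\colon\J\to\Phi_*$ send $(f,t)$ to $(S_t)_+$. A morphism acts by sending $s$ to $k(s)$ if $k(s)\in S'_{t'}$, and to the base point otherwise. This is functorial because $k^{-1}(S'_{t'})\subseteq S_t$.

\begin{lem}\label{lem:gammaloc}
The functor $q$ is a localization at the inert morphisms.
\end{lem}

\begin{proof}
Fix a chain of pointed maps $\alpha_i\colon(A_{i-1})_+\to(A_i)_+$, for $1\le i\le r$. Let $K_i\subseteq A_{i-1}$ be the set of elements sent to the base point. Define a lift $\tilde\ell$ by
\[\tilde S_i=A_i\sqcup K_1\sqcup\dots\sqcup K_i\longrightarrow\tilde T_i=\{t\}\sqcup K_1\sqcup\dots\sqcup K_i .\]
Here $\tilde k_i$ is $\alpha_i$ on $A_{i-1}\setminus K_i$ and the identity on each $K_j$. The map $\tilde h_i$ sends $t$ and $K_i$ to $t$, and is the identity on the other $K_j$.

Let $\ell=(f_i\colon S_i\to T_i,\,t_i,\,k_i,\,h_i)$ be any lift. Define $e_i\colon\tilde S_i\to S_i$ to be the inclusion on $A_i$ and $k_i\cdots k_j$ on $K_j$. The sets $K_j$ land outside $A_i$, so $\ell'=(f_ie_i,\,t_i,\,\tilde k_i,\,h_i)$ is again a lift. Define $g_i\colon\tilde T_i\to T_i$ by $g_i(t)=t_i$ and by $f_ie_i$ on each $K_j$. Then $h_ig_i=g_{i-1}\tilde h_i$, and we have morphisms of lifts
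\[\ell\xleftarrow{\ v=(e,\,\id)\ }\ell'\xrightarrow{\ \rho=(\id,\,g)\ }\tilde\ell .\]
These are natural in $\ell$, so the category of lifts is weakly contractible. By Lemma \ref{lem:hinich}, $q$ is a localization at the morphisms that it inverts.

These include the inert morphisms. Conversely, let $F$ be a functor inverting the inert morphisms. Take $r=0$, so that $\tilde\ell$ is the object $A\to\{t\}$. Each morphism $w\colon\tilde\ell\to\ell$ over $\id_A$ factors as $vw'$ with $\rho w'=\id$. Exactly one such $w$ is inert, and for it $w'$ is inert too. Hence $F$ inverts $v$ and $\rho$, and therefore every $w$. Any morphism inverted by $q$ becomes, up to isomorphism, one of these $w$ after precomposition with an inert morphism. So $F$ inverts it.
\end{proof}

\subsection{Commutative algebras}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The category $(\Fin,\sqcup)$ of finite sets is the free symmetric monoidal $\infty$-category on a commutative algebra \cite[\S2.2.4]{HA}. By Proposition \ref{prop:tw}, we must classify cartesian symmetric monoidal functors $F\colon\Tw(\Fin)\to\C^\times$.

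Let $Q$ be the operad whose colors are finite sets, and whose operations from $(S'_i)$ to $S$ are the functions $S\to\coprod_i S'_i$. Decomposing maps into their fibers shows that $\Tw(\Fin)^\op$ is the monoidal envelope of $Q$. So symmetric monoidal functors $\Tw(\Fin)\to\C^\times$ are $Q$-algebras in the cocartesian monoidal $\infty$-category $\C^\op$. By the definition of the latter \cite[Construction 2.4.3.1]{HA}, these are the functors $\J\to\C$ that invert inert morphisms. By Lemma \ref{lem:gammaloc}, they are the functors $X\colon\Phi_*\to\C$. Explicitly,
\[F(S\to T)=\prod_{t\in T}X\bigl((S_t)_+\bigr).\]

The image of \eqref{eq:tw} is a product of such squares in which the target of $g$ is a point. So $F$ is cartesian if and only if, for each $f\colon S\to T$, the map
\[X(S_+)\longrightarrow X(T_+)\times_{\prod_{t}X(\{t\}_+)}\prod_{t\in T}X\bigl((S_t)_+\bigr)\]
is an equivalence. Suppose that at most one fiber of $f$ is not a singleton. After ordering $S$ and $T$ so that $f$ is monotone, this map is an instance of \eqref{eq:segal} for $X\circ\Cut$, with $i=j$ allowed, and every instance occurs. Any $f$ is a composite of maps of this kind, so the general case follows by pasting. Thus $F$ is cartesian exactly when $X$ is $2$-Segal.
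\end{proof}

\subsection{Commutative Frobenius algebras}

\begin{thm}\label{thm:cosym}
The space of commutative algebras in $\Span(\C)$ with a Frobenius structure is equivalent to the space of $2$-Segal functors $\Phi\to\C$.
\end{thm}

\begin{proof}
Let $\D'$ have as objects the finite pointed sets and the nonempty finite unpointed sets. Morphisms out of an unpointed set are arbitrary functions. Morphisms between pointed sets preserve base points, and there are no morphisms from pointed to unpointed sets. Every chain in $\Phi$ has an initial lift to $\D'$, in which all the sets are unpointed. So $\D'\to\Phi$ is a localization, by Lemma \ref{lem:hinich}.

A functor $\D'\to\C$ is a functor $X$ on $\Phi_*$ together with objects $T(S)\to X(S_+)$, functorial in nonempty $S$. It descends to $\Phi$ exactly when every map $T(S)\to X(S,s)$ is an equivalence. Put $T_n=T(\{1,\dots,n\})$. Since we may take $s$ to be the first or the last element of $S$, this condition is (P) for $(X\circ\Cut,T_\bullet)$.

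When $X$ is $2$-Segal, (P) is equivalent to (F). As in the proof of Theorem \ref{thm:para}, (F) says that our functor is right Kan extended from $X$ and $T_1\to X_1$, and that $T_1$ is a Frobenius structure. Now apply Theorem \ref{thm:gamma}.
\end{proof}

\section{Gluing functors and field theories in \texorpdfstring{$\Span(\C)$}{Span(C)}}\label{sec:glue}

When the source has duals, the distinction between inputs and outputs can be dropped. We prove this in general and then specialize to bordisms.

\subsection{Functors out of a rigid category}

Let $\A$ be a symmetric monoidal $\infty$-category in which every object is dualizable. Given $u\colon\one\to y_1\otimes y_2$ and $f_j\colon y_j\to z_j$, there is a square in $\A_{\one/}$:
\begin{equation}\label{eq:glue}
\begin{tikzcd}
u\ar[r]\ar[d]&(\id\otimes f_2)u\ar[d]\\
(f_1\otimes\id)u\ar[r]&(f_1\otimes f_2)u .
\end{tikzcd}
\end{equation}
A \emph{gluing functor} is a functor $(\A_{\one/})^\op\to\C$ that sends $\id_\one$ to a terminal object and these squares to pullbacks. The unit of $\A_{\one/}$ is initial, so a gluing functor is symmetric monoidal in a unique way \cite[Proposition 2.4.3.9]{HA}.

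For $\A=\Span(\C)$, the apex is a gluing functor, which we call $a$. Indeed, the apex of $(f_1\otimes f_2)u$ is the iterated pullback of the apices of $f_1$, $u$ and $f_2$.

\begin{prop}\label{prop:rigid}
The assignment $Z\mapsto a\circ Z_{\one/}$ is an equivalence from $\Map^\otimes(\A,\Span(\C))$ to the space of gluing functors.
\end{prop}

\begin{proof}
Under Proposition \ref{prop:tw}, the assignment is restriction along the evident functor $i\colon(\A_{\one/})^\op\to\Tw(\A)$. There is also a functor $p\colon\Tw(\A)\to(\A_{\one/})^\op$, sending $f\colon x\to y$ to its mate $\one\to x^\vee\otimes y$.

To construct $p$ coherently, pull back $\A_{\one/}\to\A$ along $\otimes\colon\A\times\A\to\A$. Since $\A$ has duals, the result is a perfect pairing, so it is canonically equivalent to $\Tw(\A)^\op$ over the second factor \cite[\S5.2.1]{HA}. This equivalence is natural and compatible with products. Hence the projection $p$ is symmetric monoidal and natural in $\A$. We have $pi\simeq\id$, because $pi$ is a monoidal endomorphism of the initial lax monoidal functor $\Map(\one,-)$.

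The functor $p$ takes \eqref{eq:tw} to \eqref{eq:glue} with $u$ a coevaluation. So $p^*$ takes gluing functors to cartesian functors, and $i^*p^*\simeq\id$. It remains to show that $p^*i^*$ is an equivalence.

Write $\B=\Span(\C)$. The cartesian functor $ap\colon\Tw(\B)\to\C$ determines a symmetric monoidal functor $R\colon\B\to\B$. By naturality of $p$, the map $p^*i^*$ is composition with $R$. Since $pi\simeq\id$, we have $a\circ R_{\one/}\simeq a$. We show that $R$ is an equivalence.

Let $\eta_Y$ be the span $*\leftarrow Y=Y$. The right leg of $R(\eta_Y)$ is $ap(\eta_Y)\to ap(\id_Y)$. This is a base change of the left leg of $\eta_Y^\vee$, so it is invertible. Thus $R$ preserves the full subcategory of $\B_{\one/}$ spanned by the $\eta_Y$. The mapping spaces of this subcategory are the spaces of backward spans, and $a$ identifies it with $\C^\op$. As $R$ commutes with $a$, it is essentially surjective and induces equivalences on spaces of backward spans. As $R$ commutes with duals, the same holds for forward spans.

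The map $\Map(\one,Y)\to\Map(\one,RY)$ commutes with the apex maps to $\C^\simeq$. Composition with $\eta_U$ identifies the fiber of $\Map(\one,Y)$ over $U$ with the space of forward spans from $U$ to $Y$, compatibly with $R$. So this map is a fiberwise equivalence. By duality, $R$ is fully faithful.
\end{proof}

\subsection{Bordism categories}

Fix $d\ge1$ and $\theta\colon B\to BO(d)$. Let $\Bord_d^\theta$ be the symmetric monoidal $\infty$-category of closed $(d-1)$-dimensional $\theta$-manifolds and moduli spaces of smooth $\theta$-bordisms \cite{LurieTFT}. All its objects are dualizable. Put $\Mfd_d^\theta=(\Bord_d^\theta)_{\varnothing/}$. A morphism $W\to W'$ is a bordism $K$ with an identification $W\cup K\cong W'$. By isotopy extension, $\Mfd_d^\theta$ is thus the $\infty$-category of compact $d$-dimensional $\theta$-manifolds and embeddings. Corners are always understood to be smoothed, and $I$ denotes an interval.

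\begin{prop}\label{prop:mfd}
The space $\Map^\otimes(\Bord_d^\theta,\Span(\C))$ is equivalent to the space of functors $F\colon(\Mfd^\theta_d)^\op\to\C$ such that $F(\varnothing)\simeq*$ and
\begin{equation}\label{eq:excision}
F(W)\xrightarrow{\ \simeq\ }F(W_1)\times_{F(M\times I)}F(W_2)
\end{equation}
whenever $W=W_1\cup W_2$ and $W_1\cap W_2=M\times I$ is a collar on a closed hypersurface $M$.
\end{prop}

\begin{proof}
In \eqref{eq:glue}, two bordisms are attached to complementary parts of the boundary of a manifold $u$. Condition \eqref{eq:excision} is the case $u=M\times I$. The general case follows from it by pasting. Apply Proposition \ref{prop:rigid}.
\end{proof}

The full subcategory of $\Mfd_d^\theta$ on the discs is equivalent to $B$. The right Kan extension of $X\colon B\to\C$ is
\[\Sec(W;X)=\lim\bigl(W\to B\xrightarrow{X}\C\bigr).\]
This is a finite limit, and it takes homotopy pushouts in $W$ to pullbacks. So $\Sec(-;X)$ is a gluing functor, the \emph{sigma model} with target $X$. A gluing functor $F$ whose restriction to discs is $X$ has a unit map
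\[\sigma\colon F\longrightarrow\Sec(-;X).\]

\section{Field theories and sigma models}\label{sec:sigma}

We now prove the classification. The main work is to show that $\sigma$ is an equivalence on $S^1\times D^{d-1}$ (Sections \ref{sec:annulus} and \ref{sec:solid}). Section \ref{sec:handles} deduces the same for all manifolds, and Section \ref{sec:exotic} constructs the exceptional theories in dimension two.

\begin{thm}\label{thm:tft}
Consider evaluation on the disc, $\Map^\otimes(\Bord_d^\theta,\Span(\C))\to\Fun(B,\C)^\simeq$.
\begin{enumerate}
\item If $d\neq2$, it is an equivalence, with inverse $X\mapsto\Sec(-;X)$.
\item If $d=2$ and $B=BSO(2)$, it is an equivalence over the spherical objects.
\item If in addition $\C=\Sp$, its fiber over $X$ is contractible if and only if every point of $X$ is spherical.
\end{enumerate}
\end{thm}

\subsection{Reduction to spaces of states}\label{sec:reduce}

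Apart from the ``only if'' in (3), the theorem follows from Proposition \ref{prop:mfd} once we know that $\sigma$ is an equivalence in the relevant cases. Applying $\Map(c,-)$ for $c\in\C$ reduces this to $\C=\Sp$. Note that if $X$ is spherical, then so is every point of $\Map(c,X)$.

We can also remove $\theta$. For an unstructured manifold $W$, form the total space of the $F(W,\xi)$ over the space of $\theta$-structures $\xi$. This is a gluing functor on unoriented manifolds, and its unit map is, fiberwise, that of $F$. For oriented surfaces, its value on the disc is two copies of $X$, with mutually inverse rotations. So it suffices to prove the following.

\begin{prop}\label{prop:main}
Let $F$ be a space-valued gluing functor on unoriented $d$-manifolds, and let $X=F(D^d)$. If $d=2$, assume that every point of $X$ is spherical. Then $\sigma$ is an equivalence.
\end{prop}

Points of $F(W)$ are called \emph{states}, and $s\simeq s'$ means that two states lie in the same component. Call $W$ \emph{good} if $\sigma_W$ is an equivalence. Discs are good. Retracts of good manifolds are good. In \eqref{eq:excision}, $W$ is good if the other three manifolds are. This already proves the proposition for $d=1$.

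For a closed $(d-1)$-manifold $M$, apply the case $d=1$ to the gluing functor $V\mapsto F(M\times V)$. Writing $L$ for the free loop space, we obtain an equivalence
\begin{equation}\label{eq:loop}
F(M\times S^1)\simeq LF(M\times I),
\end{equation}
equivariant for diffeomorphisms of $M$ and rotations of $S^1$. In particular, each state on $M\times I$ has a \emph{constant extension} to $M\times S^1$, which is a homotopy fixed point for rotation.

Finally, for $d\geq2$ the map $\sigma\colon F(S^1\times D^{d-1})\to LX$ has a section. Indeed, restriction to a boundary collar of $D^d$, followed by \eqref{eq:loop}, gives maps
\[LX\to LF(S^{d-1}\times I)\simeq F(S^{d-1}\times S^1)\to F(D^{d-1}\times S^1)\xrightarrow{\sigma}LX .\]
The composite is induced by an embedding of one disc in another, so it is an equivalence.

\subsection{The annulus}\label{sec:annulus}

In this subsection $d=2$, and $X$ is arbitrary. All surfaces are oriented and all embeddings preserve orientation. Put $A=S^1\times[-1,1]$ and $Y=F(A)$. Given a state on a surface, the \emph{label} of an oriented simple closed curve is the class in $\pi_0Y$ of the restriction to a tubular neighborhood. Rotating $A$ gives a \emph{rotation loop} at each point of $Y$. We write $t_c$ for the Dehn twist along a curve $c$.

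The tangent bundle of $S^2$ has Euler number $2$. So a point $x\in X$ extends to a section of $X$ over $S^2$ if and only if $x$ is spherical. In particular, the restriction to a disc of any state on $S^2$ is spherical.

\begin{lem}\label{lem:twist}
Let $s$ be a state on a surface and $c$ a simple closed curve. If the $n$th power of the rotation loop at $s|_c$ is null-homotopic, then $(t_c^n)^*s\simeq s$.
\end{lem}

\begin{proof}
Cover the surface by an annulus around $c$ and a neighborhood of its complement, overlapping in two collars. By \eqref{eq:excision}, $s$ consists of states on these pieces and two paths in $Y$. The twist is the identity on the second piece. On the first it is isotopic to the identity, through an isotopy that fixes one collar and turns the other once. So $t_c^n$ changes one of the two paths by the $n$th power of the rotation loop, up to sign, and changes nothing else.
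\end{proof}

\begin{lem}\label{lem:torus}
Let $x\in X$ be spherical, and let $o\in\pi_0Y$ be the label that it gives to the boundary of the disc. Then $o$ is unchanged by reversing the curve. Moreover, there is a state on the torus in which two curves meeting transversally once both have label $o$.
\end{lem}

\begin{proof}
Restrict $x$ to the boundary collar, and let $s$ be the constant extension to $S^1\times S^1$. Put $m=S^1\times*$ and $l=*\times S^1$, so that $m$ has label $o$. Rotation along $l$ fixes $s$, so $t_l^*s\simeq s$ by Lemma \ref{lem:twist}. The rotation loop at $s|_m$ is the image of $\kappa_x$, so $(t_m^2)^*s\simeq s$ as well. In the mapping class group $SL_2(\Z)$, the element
\[t_m^2t_l=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}=\begin{pmatrix}-1&2\\-1&1\end{pmatrix}\]
squares to $-1$, which reverses $m$. This proves the first claim. For the second, take the curves $m$ and $t_l(m)$.
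\end{proof}

It follows that any boundary circle labeled $o$ can be capped off by a disc carrying the state $x$.

\begin{lem}\label{lem:annulus}
Let $y,y'\in F(A)$ satisfy $\sigma y\simeq\sigma y'$. If the restriction $x$ of $y$ to a disc is spherical, then $y\simeq y'$.
\end{lem}

\begin{proof}
We add a handle to $A$ in such a way that $y$ becomes the label of a curve which sees only discs of $A$.

Cover $A$ by two discs $D_+$ and $D_-$, each of the form $(\text{arc})\times[-1,1]$, whose intersection has two components. Choose small discs $D_1,D_2$ centered on the core circle, one in each component, and exchanged by a reflection in the $S^1$ coordinate. For $P\in\{A,D_+,D_-\}$, let $P^\#$ be obtained from $P$ by removing $D_1$ and $D_2$ and gluing the two new boundary circles by this reflection. Call the glued circle the \emph{seam}. The two remaining arcs of the core close up to disjoint curves $c_\pm\subset D_\pm^\#$, each crossing the seam once. The upper half of $A^\#$ is a pair of pants bounded by $c_+$, $c_-$ and $S^1\times\{1\}$.

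Suppose we are given a state on $P$, and a path $\beta$ in $Y$ matching its restrictions to collars of $\partial D_1$ and $\partial D_2$. By \eqref{eq:excision} these determine a state on $P^\#$. This construction commutes with restriction from $A$ to $D_\pm$.

We claim that, for the state $y|_{D_+}$, we can choose $\beta$ so that $c_+$ has label $o$. The surface $D_+^\#$ is a torus with a disc removed. Embed it in the torus of Lemma \ref{lem:torus} so that the seam and $c_+$ go to the two given curves, and restrict that state. Cut along the seam and cap both sides with the state $x$. This produces a state on $D_+$ and a path $\beta$, from which the state on $D_+^\#$ is recovered. Since $F(D_+)\simeq X$, the state on $D_+$ is equivalent to $y|_{D_+}$. The claim follows.

Let $y^\#$ be the state on $A^\#$ given by $y$ and this $\beta$. Restrict it to the upper pair of pants and cap off $c_+$. We obtain a state on an annulus bounded by $S^1\times\{1\}$ and $c_-$. Therefore the label of $c_-$ in $y^\#$ is $y$.

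Now $\Sec(A;X)\simeq F(D_+)\times_{F(D_+\cap D_-)}F(D_-)$. So a path from $\sigma y$ to $\sigma y'$ gives paths from $y|_{D_\pm}$ to $y'|_{D_\pm}$ that agree on $D_+\cap D_-$. Transport $\beta$ along them to define $y'^\#$. Then $y^\#$ and $y'^\#$ have equivalent restrictions to $D_+^\#$ and to $D_-^\#$. The first equivalence shows that $c_+$ has label $o$ in $y'^\#$, so that $c_-$ has label $y'$ there. The second shows that $y\simeq y'$.
\end{proof}

\subsection{Solid tori}\label{sec:solid}

For $d\ge3$, the functor $G(V)=F(S^1\times V)$ is a gluing functor in dimension $d-1$. The next lemma explains why no hypothesis is needed above dimension two.

\begin{lem}\label{lem:unknot}
Let $d=3$. The restriction of any $x\in F(D^3)$ to a standard unknotted solid torus is a spherical point of $G(D^2)$.
\end{lem}

\begin{proof}
Restrict $x$ to a boundary collar $S^2\times I$, and let $s$ be the constant extension to $S^2\times S^1$. Let $e\subset S^2$ be the equator, let $T=e\times S^1$, and let $l=*\times S^1\subset T$. We frame curves in $T$ by $T$. The point in question is the restriction of $s$ to a tubular neighborhood of $e$.

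Restrict $s$ to a collar $T\times I$ and extend it constantly to $T\times S^1$. The result is a state on $T$ for the two-dimensional gluing functor $F(-\times S^1)$, and it is fixed by rotation along $l$. By Lemma \ref{lem:twist}, it is fixed by $t_l$. Hence $s$ has equivalent restrictions to the framed curves $e$ and $e+l$.

Let $R_\tau$ be rotation of $S^2$ about its axis. The diffeomorphism $(p,\tau)\mapsto(R_\tau p,\tau)$ of $S^2\times S^1$ preserves $T$ and takes $l$ to $e+l$. So the restriction of $s$ to $e+l$ is the restriction to $D^2\times S^1$ of some state on $S^2\times S^1$. It thus extends to $G(S^2)$, and is spherical.
\end{proof}

\begin{lem}\label{lem:solid}
Under the hypotheses of Proposition \ref{prop:main}, $S^1\times D^{d-1}$ is good for $d\geq 2$.
\end{lem}

\begin{proof}
We first show, by induction on $d\ge3$ and for all $F$, that $\sigma y\simeq\sigma y'$ implies $y\simeq y'$. Let $N=S^1\times D^{d-2}$ be standardly embedded in $D^{d-1}$. Restrict $y$ and $y'$ to $S^1\times N$. Using the circle in $N$ to define $G$, regard the results as states $z,z'\in G(S^1\times D^{d-2})$.

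The image of $z$ in $LG(D^{d-1})$ consists of the restrictions of $y$ to the solid tori $I\times N\subset I\times D^{d-1}$, as $I$ moves around the circle. It is therefore determined by $\sigma y$, and so $z$ and $z'$ have equivalent images. Hence $z\simeq z'$, by induction if $d>3$, and by Lemmas \ref{lem:annulus} and \ref{lem:unknot} if $d=3$. Restricting further to $S^1\times D'$, for a small disc $D'\subset N$, gives $y\simeq y'$.

Now let $d\ge2$. Let $K$ be the fiber of $\sigma$ over a loop $\ell\in LX$, and let $y_0\in K$ be given by the section from Section \ref{sec:reduce}. Consider the gluing functor $\Map(K,F(-))$. The inclusion $K\to F(S^1\times D^{d-1})$ and the constant map at $y_0$ are two of its states, with equivalent images under $\sigma$. When $d=2$, they restrict on a disc to a constant map with spherical value, which is a spherical point of $\Map(K,X)$. By the above, or by Lemma \ref{lem:annulus}, the inclusion is homotopic to the constant map at $y_0$. Since $\sigma$ has a section, the long exact sequence of homotopy groups now shows that $K$ is contractible.
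\end{proof}

\subsection{Handles}\label{sec:handles}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We argue by induction, and may assume $d\ge2$.

\emph{Step 1: products.} Suppose $d\ge3$. The map $F(S^1\times-)\to\Sec(S^1\times-;X)$ is a map of gluing functors in dimension $d-1$. By Lemma \ref{lem:solid}, it is an equivalence on the disc, where both take the value $LX$. If $d=3$, the group $SO(2)$ acts on $LX$ through the pointwise action of $SO(3)$. As $\pi_1SO(3)=\Z/2$, every point of $LX$ is spherical. By induction both functors are sigma models, so every product $S^1\times V$ is good.

For closed $M$, the map $\sigma_{M\times I}$ is a retract of $L\sigma_{M\times I}$, which is $\sigma_{M\times S^1}$ by \eqref{eq:loop}. So every cylinder $M\times I$ is good. When $d=2$, cylinders are good by Lemma \ref{lem:solid} directly.

\emph{Step 2: cutting.} For $\xi\in\Sec(W;X)$, call the pair $(W,\xi)$ good if the fiber of $\sigma_W$ over $\xi$ is contractible. Since cylinders are good, \eqref{eq:excision} shows that this fiber is the product of the corresponding fibers for $W_1$ and $W_2$. A product of spaces is contractible exactly when both factors are. So if $W$ is cut along a closed two-sided hypersurface, then $(W,\xi)$ is good if and only if all the pieces are. In particular, goodness of pairs passes to compact codimension-zero submanifolds.

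By Morse theory, it now suffices to show that each elementary bordism
\[E=M\times[0,1]\cup(D^k\times D^{d-k})\]
is good. For $k=0$ or $k=d$, it is the disjoint union of a cylinder and a disc. Turning $E$ upside down if necessary, we may assume that $1\le k\le d-2$, or else that $d=2$ and $k=1$.

\emph{Step 3: a round handle.} If $d\ge3$, put $N=S^1\times D^{d-k-1}\subset D^{d-k}$. If $d=2$, put $N=D^1$. Define
\[W=M\times[0,1]\cup(D^k\times N)\subseteq E,\]
with attaching region $R=S^{k-1}\times N$. For $d\ge3$ we have attached a round handle in the sense of \cite{Asimov}. Since $N$ contains a smaller disc, $E$ is a retract of $W$. So it suffices to show that $(W,\xi)$ is good for every $\xi$.

Write $W=U\cup H$. Here $H\cong D^k\times N$, and $U$ is obtained from $M\times[0,1]$ by removing an open neighborhood of $R\times\{1\}$. They meet along a properly embedded copy of $R$. The double of $W$ is then cut by a closed hypersurface into two pieces,
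\[\mathrm{D}W=\mathrm{D}U\cup(D^k\times\mathrm{D}N).\]
The piece $\mathrm{D}U$ is the double of $U$ along $U\cap\partial W$, and it is also a submanifold of $M\times S^1$. The other piece is a product with a circle if $d\ge3$, and an annulus if $d=2$. In both cases it is good.

\emph{Step 4: extending $\xi$ to the double.} Take the vector field $\partial_t$ on $U$. Extend it over $H$ to a field $v$ pointing outward along $H\cap\partial W$. As $H$ is connected, the only obstruction to avoiding zeros is $\chi(H,R)=\pm\chi(N)$. So we can take $v$ nowhere zero if $d\ge3$, and with a single nondegenerate zero if $d=2$. Choose a metric for which $v$ is normal to $\partial W$.

Let $\pi\colon\mathrm{D}W\to W$ be the fold map. Identify $T(\mathrm{D}W)$ with $\pi^*TW$ by the identity on $W$, and by reflection in $v^\perp$ on the mirror copy. These agree along $\partial W$. Pulling back $\xi$ gives a section $\hat\xi$ extending $\xi$. If $d=2$, it is not yet defined at the mirror image of the zero of $v$. Around that point $v$ winds once, so the reflection winds twice. The obstruction to extending $\hat\xi$ is therefore $\kappa_x^{\pm2}$ for some $x\in X$, and this is trivial. So $\hat\xi$ is defined on all of $\mathrm{D}W$ in both cases.

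The inclusion $U\subset M\times[0,1]$ is a homotopy equivalence, so $\xi|_U$ extends over $M\times[0,1]$. Doubling this extension by means of $\partial_t$ shows that $\hat\xi|_{\mathrm{D}U}$ extends over $M\times S^1$. That manifold is good, being a union of two cylinders. By Step 2, the pair $(\mathrm{D}U,\hat\xi)$ is good, hence so is $(\mathrm{D}W,\hat\xi)$, and hence so is $(W,\xi)$.
\end{proof}

\subsection{Exceptional theories in dimension two}\label{sec:exotic}

The following proposition completes the proof of Theorem \ref{thm:tft}.

\begin{prop}\label{prop:exotic}
Let $X$ be an $SO(2)$-space with a non-spherical point. Then there is a gluing functor on oriented surfaces whose value on the disc is $X$, and which is not a sigma model.
\end{prop}

\begin{proof}
Let $X^\circ$ be the component of that point, so that $X^\circ$ has no sections over $S^2$. Consider a connected surface $\Sigma$ with a section of $X^\circ$. Call a boundary circle \emph{cappable} if the section extends over a disc attached to it. Call it \emph{bounding} if the section on its collar extends over a disc lying on the same side as $\Sigma$. No circle is both. When two boundary circles are glued, one is cappable exactly when the other is bounding.

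Let $\hat\Sigma$ be the result of capping all cappable circles, and put $\hat\chi(\Sigma)=\chi(\hat\Sigma)$. Call $\Sigma$ \emph{admissible} if $\hat\chi(\Sigma)\ge0$. We record three facts.
\begin{enumerate}
\item We have $\hat\chi\le1$, since $\hat\Sigma$ is not a sphere.
\item If $\hat\chi=1$, then $\hat\Sigma$ is a disc, so every boundary circle of $\Sigma$ is cappable or bounding.
\item If $\Sigma$ has a bounding circle, then $\hat\chi\ne0$. Otherwise $\hat\Sigma$ would be an annulus with one bounding end, and its other end would be cappable.
\end{enumerate}

Now glue a boundary circle of $\Sigma_1$ to one of $\Sigma_2$, allowing $\Sigma_1=\Sigma_2$. We claim that the result is admissible if and only if $\Sigma_1$ and $\Sigma_2$ are.

Suppose first that neither circle is cappable, so that neither is bounding. Then $\hat\chi(\Sigma_j)\le0$ by (1) and (2). The invariant $\hat\chi$ adds, or is unchanged in a self-gluing, and the claim follows.

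Otherwise, we may assume that the circle of $\Sigma_1$ is cappable and that of $\Sigma_2$ is bounding. The result has $\hat\chi=\hat\chi(\Sigma_1)+\hat\chi(\Sigma_2)-1$, or $\hat\chi(\Sigma_2)-1$ in a self-gluing. By (1) and (3), $\hat\chi(\Sigma_2)$ is either $1$ or negative, and the claim follows again.

Let $F(\Sigma)\subseteq\Sec(\Sigma;X)$ consist of the sections for which every component of $\Sigma$ lying over $X^\circ$ is admissible. By the claim, this condition is unaffected by cutting along a simple closed curve. Hence $F$ is a subfunctor and satisfies \eqref{eq:excision}, and $F(D^2)=X$. A surface of genus two with one boundary circle is parallelizable, so it carries sections of $X^\circ$. These have $\hat\chi\le-2$, so $\sigma$ is not an equivalence for $F$.
\end{proof}

\subsection{Examples}

\begin{cor}\label{cor:sets}
In every dimension, each oriented field theory valued in $\Span(\Set)$ is of the form $W\mapsto X^{\pi_0W}$ for a set $X$. In particular, the pseudomonoid that a two-dimensional theory assigns to the circle corresponds to a constant simplicial set.
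\end{cor}

\begin{proof}
The connected group $SO(d)$ acts trivially on any set, and every set is spherical. Apply Theorem \ref{thm:tft}. The $n$-simplices of the pseudomonoid are the states on a disc with $n$ holes. This surface is connected, so they form the set $X$, and all structure maps are identities.
\end{proof}

\begin{example}[Partial monoids]
The nerve of a nontrivial abelian group is a $2$-Segal cosymmetric set, as is the nerve of the partial monoid $\{0,\dots,n\}$ for $n\ge1$ \cite{CMS,MM}. Each gives a commutative Frobenius pseudomonoid, and hence a field theory between homotopy $1$-categories. By Corollary \ref{cor:sets}, none of these theories lifts to the bordism $2$-category. So the coherent theories of \cite{MM} form a much larger class than the functors on that $2$-category.
\end{example}

\begin{example}[Framings]
Let $X=SO(2)$, acting on itself by translation. The sigma model assigns to a surface its space of framings, which is a $1$-type. No point of $X$ is spherical. The theory of Proposition \ref{prop:exotic} keeps only those framings for which each component is a disc, annulus or torus with framed discs removed. Thus the exceptional behavior in dimension two already occurs for spans of groupoids.
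\end{example}

\end{document}
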